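\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newenvironment{aenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\hZ}{\widehat{Z}}
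\newcommand{\eps}{\varepsilon}
\newcommand{\mumin}{\mu^{\min}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Syzygies of flag bundles over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

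\begin{document}

\begin{abstract}
We prove Mukai's conjecture on syzygies of adjoint line bundles
for the projective bundles and flag bundles of semihomogeneous vector bundles
on simple abelian varieties of any dimension, and on all abelian surfaces.
For an arbitrary homogeneous flag bundle over an arbitrary abelian variety
we prove it up to an additive constant that depends only on the variety.
The polarization is allowed to have base points.

The proof uses the Fourier--Mukai transform to turn a multiplication map
into a question about slopes of the cokernel of an evaluation morphism,
and bounds these slopes by the trace of an endomorphism of the abelian variety.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let~$X$ be a smooth complex projective variety of dimension~$n$ and let~$L$ be an adjoint divisor, i.e.,
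\begin{equation*}
L = K_X + mA + B,
\end{equation*}
where~$A$ is ample and~$B$ is nef.
One says that~$L$ has {\sf property~$\rN_p$} if it embeds~$X$ as a projectively normal variety
and the first~$p$ steps of the minimal resolution of its homogeneous ideal are as simple as possible:
the ideal is generated by quadrics if~$p \ge 1$, the relations among them are generated by linear ones if~$p \ge 2$, and so on.
In its strongest form, {\sf Mukai's conjecture} for~$X$ predicts that~$L$ has property~$\rN_p$ as soon as
\begin{equation}
\label{eq:mukai}
m \ge n + p + 2.
\end{equation}
For curves this is Green's theorem~\cite{Green}, and for very ample~$A$ it follows from a theorem of Ein and Lazarsfeld~\cite{EL}.
When~$A$ has base points the conjecture can fail in every dimension~$n \ge 2$, as Caucci and Park recently discovered~\cite{CP}.
So the problem is now to decide for which varieties it holds.

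\subsection{Flag bundles}

The conjecture is known for abelian varieties by~\cite{Pareschi}, and for flag varieties, where every ample divisor is very ample.
We consider the varieties built from these two.
A vector bundle~$\cV$ on an abelian variety~$Z$ is {\sf semihomogeneous}
if each of its translates is isomorphic to a twist of~$\cV$ by a line bundle.
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let~$\cV$ be a semihomogeneous vector bundle of rank at least~$2$ on an abelian variety~$Z$
and let~$X$ be~$\PP(\cV)$ or any other bundle of partial flags in~$\cV$.
Assume that~$Z$ is simple, or~$\dim(Z) = 2$, or~$\rk(\cV) = 2$.
Then Mukai's conjecture holds for~$X$, i.e.,
\begin{equation*}
K_X + (n + p + 2)A + B
\end{equation*}
has property~$\rN_p$ for all ample~$A$, all nef~$B$, and all~$p \ge 0$.
\end{theorem}

The basic example is the variety~$X$ of all effective divisors
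algebraically equivalent to a given ample divisor on the dual abelian variety~$\hZ$.
The divisors passing through the origin form an ample divisor~$A \subset X$ with~$h^0(\cO_X(A)) = 1$,
so~$A$ is as far from being base point free as an effective divisor can be.

Theorem~\ref{thm:main} is a special case of a result about {\sf homogeneous flag bundles},
i.e., fibrations~$f \colon X \to Z$ in flag varieties~$G/P$ to which the translations of~$Z$ lift, see Definition~\ref{def:hfb}.
These varieties have nef tangent bundle.
Conversely, by~\cite{DPS,Cao} and the Campana--Peternell conjecture one expects that, up to finite \'etale covers,
they exhaust the non-Fano projective manifolds with nef tangent bundle.

The statement involves two invariants.
If~$A$ is ample on~$X$ then~$f_*\cO_X(A)$ is an iterated extension of simple semihomogeneous bundles, all of the same rank;
we denote this rank by~$r(A)$.
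Further, if~$g = \dim(Z)$ and~$g_0$ is the least dimension of a nonzero abelian subvariety of~$Z$, we set
\begin{equation}
\label{eq:sigma}
\sigma(Z) \coloneqq
\begin{cases}
1, & \text{if~$g \le 2$,}\\
g/g_0, & \text{if~$g \ge 3$.}
\end{cases}
\end{equation}
Thus, $1 \le \sigma(Z) \le g$, and~$\sigma(Z) = 1$ if~$Z$ is simple.

\begin{theorem}
\label{thm:general}
Let~$X \to Z$ be a homogeneous flag bundle with~$\dim(X) = n$.
If~$A$ is ample, $B$ is nef, $p \ge 0$, and
\begin{equation}
\label{eq:bound}
m \ge p + 2 + \max\big\{\, n,\ \sigma(Z)\,(r(A) - 1) \,\big\},
\end{equation}
then~$K_X + mA + B$ has property~$\rN_p$.
\end{theorem}

The number~$r(A)$ is bounded on a given~$X$.
So, on every homogeneous flag bundle property~$\rN_p$ holds for~$m \ge p + c(X)$, see Corollary~\ref{cor:constant}.
The coefficient of~$p$ cannot be lowered in general, and neither can the constant in Theorem~\ref{thm:main},
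see Remark~\ref{rem:sharp}.

\subsection{Multiplication maps on abelian varieties}

The heart of the paper is a statement that does not mention~$X$.
The {\sf slope} of a semihomogeneous bundle~$\cA$ is the class
\begin{equation*}
\lambda(\cA) \coloneqq \rc_1(\cA)/\rk(\cA) \in \NS(Z)_\QQ,
\end{equation*}
and for~$\lambda \in \NS(Z)_\QQ$ we write~$r(\lambda)$ for the least rank of a nonzero semihomogeneous bundle of slope~$\lambda$.

\begin{theorem}
\label{thm:mult}
Let~$\cA$, $\cB$, and~$\cG$ be semihomogeneous bundles on an abelian variety~$Z$,
let~$a \ge 0$ be an integer, and let~$m$ and~$\eps$ be positive rational numbers.
Assume that~$\theta \coloneqq \lambda(\cA)$ is ample, $\lambda(\cG) = \eps\theta$,
and~$\lambda(\Sym^a\cA \otimes \cB) - m\theta$ is nef.
If
\begin{equation}
\label{eq:mult-bound}
(a + 1)(m\eps - \eps - 1) > \sigma(Z)\,(r(\theta) - 1)\,(m + \eps + 1)
\end{equation}
then the multiplication map
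\begin{equation}
\label{eq:mult}
\rH^0(Z, \Sym^a\cA \otimes \cB) \otimes \rH^0(Z, \cA \otimes \cG) \to \rH^0(Z, \Sym^{a+1}\cA \otimes \cB \otimes \cG)
\end{equation}
is surjective.
\end{theorem}

The point is that~$\eps$ may be of order~$1/m$ when~$a$ is of order~$m$.
In this range the analogous map to the sections of the full tensor product~$\Sym^a\cA \otimes \cA \otimes \cB \otimes \cG$
need not be surjective, already for dimension reasons, so the symmetric power has to be used in an essential way.

\subsection{Outline of the proofs}

Let~$\cM$ be the kernel of the evaluation morphism of~$L$.
To get property~$\rN_p$ we need the vanishing of~$\rH^1(X, \cM^{\otimes (p+1)}(L))$ and of a few similar groups.
Since~\eqref{eq:mukai} grants only one copy of~$A$ for each factor~$\cM$,
we have to show that~$\cM(A)$ is positive up to an error of order~$1/p$.
We resolve~$\cM(A)$ by pullbacks of vector bundles on~$Z$ twisted by multiples of~$A$.
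All terms but the first are easy to control.
The first is the pullback of~$f_*(\cM(A))$, and the estimate it requires follows from Theorem~\ref{thm:mult}.

To prove Theorem~\ref{thm:mult} we realize~\eqref{eq:mult} as the map induced on~$\rH^g$
by a morphism of semihomogeneous bundles on~$Z \times \hZ$.
After a suitable isogeny~$Z \times Z \to Z \times \hZ$ this morphism is constant along the first factor,
and~$\rH^g$ becomes the top cohomology on the second.
Top cohomology is right exact and its vanishing can be tested by slopes,
so it remains to bound from below the slopes of the quotients of
\begin{equation}
\label{eq:bq}
\bQ(\cA) \coloneqq \Coker\big(\rH^0(Z, \cA) \otimes \cO_Z \to \cA\big).
\end{equation}
This is done in Proposition~\ref{prop:slope}.

\subsection{Remaining cases}

We do not prove Mukai's conjecture for all homogeneous flag bundles:
if~$\sigma(Z)(r(A) - 1) > n$ then~\eqref{eq:bound} is more restrictive than~\eqref{eq:mukai}.
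For the flag bundles of a vector bundle~$\cV$ this can only happen when~$Z$ is nonsimple of dimension at least~$3$ and~$\rk(\cV) \ge 3$.
The factor~$\sigma(Z)$ enters through Proposition~\ref{prop:slope} alone, and we do not know whether it is needed there.
We also say nothing about \'etale quotients of homogeneous flag bundles.

\subsection{Earlier work}

Bangere and Lacini~\cite{BL} treat adjoint divisors with~$A$ ample and base point free and~$B = 0$.
Results of this kind can only be applied to a multiple of our~$A$, and then give bounds on~$m$ that grow at least as~$2p$.
Syzygies of flag varieties were studied by Manivel~\cite{Manivel},
those of projective bundles over curves by Butler~\cite{Butler}, Gallego and Purnaprajna~\cite{GP}, and Park~\cite{Park},
and those of projective bundles over abelian varieties by Chintapalli~\cite{Chintapalli} and Ito~\cite{Ito}.
We are not aware of an earlier proof of~\eqref{eq:mukai} for the varieties of Theorem~\ref{thm:main}, even for~$\PP^1$-bundles over abelian surfaces.

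Several of our tools come from the theory of syzygies of abelian varieties.
For line bundles Theorem~\ref{thm:mult} amounts to the bound of Jiang and Pareschi~\cite[Section~8]{JP} for~$\QQ$-twisted multiplication maps.
Deducing property~$\rN_p$ from a fractional estimate for one copy of~$\cM$ is the method of Caucci~\cite{Caucci};
it relies on the preservation of vanishing under tensor products due to Pareschi and Popa~\cite{PP}, of which Lemma~\ref{lem:amp} is a version.
Finally, the integrality argument in Proposition~\ref{prop:slope} is close to the one
by which Caucci and Lahoz~\cite{CL} prove stability of syzygy bundles on simple abelian varieties.

\subsection{Notation and conventions}

The ground field is~$\CC$, and~$Z$ always denotes an abelian variety of dimension~$g \ge 1$.
We write~$[N]$ for multiplication by~$N$ and~$\cP$ for the Poincar\'e bundle on~$Z \times \hZ$.

A class~$\lambda \in \NS(Z)_\QQ$ defines an element~$\varphi_\lambda \in \Hom(Z, \hZ)_\QQ$
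and a Hermitian form on the tangent space of~$Z$; the form is positive (semi)definite if and only if~$\lambda$ is ample (nef).
If~$\theta$ is ample with Hermitian form~$\langle -,- \rangle$,
the form of~$\lambda$ is~$\langle \Lambda -, - \rangle$, where~$\Lambda = \varphi_\theta^{-1}\varphi_\lambda \in \End(Z)_\QQ$.
The operator~$\Lambda$ is self-adjoint and its trace on the tangent space is
\begin{equation}
\label{eq:trace}
\tr(\Lambda) = g\,(\lambda \cdot \theta^{g-1})/(\theta^g).
\end{equation}

For an ample~$H \in \NS(Z)_\QQ$ we set~$\deg_H(\lambda) \coloneqq \lambda \cdot H^{g-1}$.
For a coherent sheaf~$\cF$ we denote by~$\mumin_H(\cF)$ the minimum of~$\deg_H(\rc_1(\cQ))/\rk(\cQ)$
over all nonzero torsion free quotients~$\cQ$ of~$\cF$; it is~$+\infty$ if~$\cF$ is torsion.
We have
\begin{equation}
\label{eq:mumin}
\mumin_H(\Sym^b\cF) \ge b\,\mumin_H(\cF)
\qquad\text{and}\qquad
\mumin_H([N]^*\cF) = N^2\mumin_H(\cF)
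\end{equation}
for~$b \ge 1$, because slope semistability is preserved by tensor products and by finite pullbacks,
see~\cite[Theorem~3.1.4 and Lemma~3.2.2]{HL}.

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Semihomogeneous bundles}

This section collects the properties of semihomogeneous bundles that we need
and ends with the slope estimate for the sheaf~\eqref{eq:bq}.

\subsection{Mukai's results}

We regard the zero bundle as semihomogeneous of every slope.
The following summarizes~\cite[\S\S4--7]{Muk78} and~\cite[\S3]{Muk81}.

\begin{proposition}
\label{prop:mukai}
Let~$\lambda \in \NS(Z)_\QQ$.
\begin{aenumerate}
\item
\label{it:pullback}
A vector bundle~$\cA$ is semihomogeneous of slope~$\lambda$ if and only if for sufficiently divisible~$N$
the bundle~$[N]^*\cA$ is an iterated extension of line bundles of class~$N^2\lambda$.
\item
\label{it:abelian}
The kernel and cokernel of a morphism of semihomogeneous bundles of slope~$\lambda$ are semihomogeneous bundles of slope~$\lambda$.
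\item
\label{it:simple}
Simple semihomogeneous bundles of slope~$\lambda$ exist, have rank~$r(\lambda)$, and differ from each other by twists with~$\Pic^0(Z)$.
Each of them is the pushforward of a line bundle along an isogeny;
in particular, its pullback by~$[N]$ is a direct sum of line bundles for sufficiently divisible~$N$.
Every semihomogeneous bundle of slope~$\lambda$ is an iterated extension of simple ones.
\item
\label{it:fourier}
If~$\cA$ is semihomogeneous of ample slope~$\lambda$ then~$\rH^{>0}(Z, \cA) = 0$ and~$h^0(\cA) = \rk(\cA)\,\lambda^g/g!$.
Its Fourier--Mukai transform
\begin{equation*}
\widehat{\cA} \coloneqq \pr_{2*}(\pr_1^*\cA \otimes \cP)
\end{equation*}
is a semihomogeneous bundle of rank~$h^0(\cA)$ on~$\hZ$
whose slope~$\hat\lambda$ satisfies~$\varphi_{\hat\lambda} = -\varphi_\lambda^{-1}$.
\end{aenumerate}
\end{proposition}

By part~\ref{it:pullback}, tensor products and symmetric powers of semihomogeneous bundles,
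and their pushforwards along isogenies, are semihomogeneous.
Combining this with part~\ref{it:simple} we obtain
\begin{equation}
\label{eq:r-isogeny}
r(\lambda) = \min\big\{ \deg(\pi) \bigm| \text{$\pi \colon Z' \to Z$ is an isogeny and~$\pi^*\lambda \in \NS(Z')$} \big\}.
\end{equation}

\subsection{Cohomological amplitude}

It is convenient to measure positivity as follows.

\begin{definition}
Let~$\cH$ be a vector bundle on~$Z$, let~$\lambda \in \NS(Z)_\QQ$, and let~$j \ge 0$.
We write~$\amp(\cH, \lambda) \le j$ if~$\rH^{>j}(Z, \cH \otimes \cG) = 0$ for every semihomogeneous bundle~$\cG$ of slope~$\lambda$.
\end{definition}

For instance, $\amp(\cO_Z, \lambda) \le 0$ if~$\lambda$ is ample.

\begin{lemma}
\label{lem:amp}
If~$\amp(\cH_1, \lambda_1) \le j_1$ and~$\amp(\cH_2, \lambda_2) \le j_2$ then
\begin{equation*}
\amp(\cH_1 \otimes \cH_2, \lambda_1 + \lambda_2) \le j_1 + j_2.
\end{equation*}
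\end{lemma}

\begin{proof}
Let~$\cG$ be semihomogeneous of slope~$\lambda_1 + \lambda_2$.
Choose~$N$ such that the classes~$N^2\lambda_i$ are integral
and~$[N]^*\cG$ is an iterated extension of line bundles of class~$N^2(\lambda_1 + \lambda_2)$.
The cohomology of a vector bundle is a direct summand of the cohomology of its pullback by~$[N]$.
So, it suffices to show that~$\rH^{>j_1+j_2}(Z, \cF_1 \otimes \cF_2) = 0$,
where~$\cF_i = [N]^*\cH_i \otimes \cL_i$ and~$\cL_i$ is any line bundle of class~$N^2\lambda_i$.

For~$\alpha \in \Pic^0(Z)$ the bundle~$[N]_*(\cL_i \otimes \alpha)$ is semihomogeneous of slope~$\lambda_i$,
hence we have~$\rH^{>j_i}(Z, \cF_i \otimes \alpha) = 0$.
By base change the complex~$\Phi(\cF_i) \coloneqq \rR\pr_{2*}(\pr_1^*\cF_i \otimes \cP)$ has no cohomology sheaves in degrees above~$j_i$.
On the other hand, the Fourier--Mukai transform exchanges tensor product and convolution (\cite[(3.7)]{Muk81}), which gives
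\begin{equation*}
\rH^t(Z, \cF_1 \otimes \cF_2) \cong \rH^{t+g}\big(\hZ, \Phi(\cF_1) \otimes^{\mathrm{L}} [-1]^*\Phi(\cF_2)\big).
\end{equation*}
Since~$\dim(\hZ) = g$, the right side vanishes for~$t > j_1 + j_2$.
\end{proof}

\subsection{The cokernel of the evaluation morphism}

A semihomogeneous bundle is semistable, so the slopes of its quotients are not less than its own.
The next result says that the quotients in which all global sections die gain a definite fraction of the slope.

\begin{proposition}
\label{prop:slope}
Let~$\theta \in \NS(Z)_\QQ$ be ample, let~$r \coloneqq r(\theta)$, and let~$\delta > 0$ be such that~$\sigma(Z)(r - 1)\delta < 1$.
There is an ample class~$H$ such that
\begin{equation*}
\mumin_H(\bQ(\cA)) \ge (1 + \delta)\deg_H(\theta)
\end{equation*}
for every simple semihomogeneous bundle~$\cA$ of slope~$\theta$.
\end{proposition}

\begin{proof}
We first reduce to the case~$h^0(\cA) = 1$.
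The bundle~$\widehat{\cA}$ is simple and semihomogeneous, hence it is the pushforward of a line bundle along an isogeny.
The Fourier--Mukai transform exchanges this pushforward with the pullback along the dual isogeny~$\pi \colon Z \to Z_1$ (\cite[(3.4)]{Muk81}),
so~$\cA \cong \pi^*\cA_1$, where~$\cA_1$ is simple semihomogeneous and~$h^0(\cA_1) = 1$.
By Proposition~\ref{prop:mukai}\ref{it:simple} the same~$\pi$ works for all~$\cA$.
The sheaf~$\bQ(\cA)$ is a quotient of~$\pi^*\bQ(\cA_1)$, finite pullbacks preserve semistability, and~$\sigma(Z_1) = \sigma(Z)$.
Therefore, if~$H_1$ has the required property on~$Z_1$, then~$\pi^*H_1$ has it on~$Z$.

So, assume~$h^0(\cA) = 1$.
Then~$\widehat{\cA}$ is a line bundle, hence~$\varphi_\theta^{-1}$ is an honest homomorphism~$\hZ \to Z$.
Let~$\cQ$ be a nonzero torsion free quotient of~$\bQ(\cA)$ and set
\begin{equation*}
q \coloneqq \rk(\cQ) \le r - 1,
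\qquad
D \coloneqq \rc_1(\cQ) - q\theta,
\qquad
\cK \coloneqq \Ker(\cA \to \cQ).
\end{equation*}
We must find~$H$, independent of~$\cA$ and~$\cQ$, with~$\deg_H(D) \ge q\delta\deg_H(\theta)$.

The class~$D$ is nef and nonzero.
Indeed, choose~$N$ such that~$[N]^*\cA$ is a direct sum of line bundles of class~$N^2\theta$.
Some summand of its $q$-th exterior power maps nontrivially to~$\det([N]^*\cQ)$, so~$N^2D$ is effective, hence nef.
If~$D = 0$ then~$[N]^*\cQ$ is a torsion free quotient of a polystable bundle of the same slope, so it splits off.
Then~$\cK$ and~$\cQ$ are nonzero semihomogeneous bundles of slope~$\theta$,
and Proposition~\ref{prop:mukai}\ref{it:fourier} gives~$h^0(\cA) = h^0(\cK) + h^0(\cQ) \ge 2$, a contradiction.

Now consider
\begin{equation*}
e \coloneqq \varphi_\theta^{-1}\varphi_D = \varphi_\theta^{-1}\varphi_{\rc_1(\cQ)} - q \in \End(Z).
\end{equation*}
Its eigenvalues on the tangent space are real and nonnegative,
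and the number of nonzero ones is~$\dim(e(Z)) \ge g_0$.
The square of their product is, up to sign, a coefficient of the characteristic polynomial of~$e$ on~$\rH_1(Z,\ZZ)$,
so the product is at least~$1$.
The inequality of arithmetic and geometric means gives
\begin{equation}
\label{eq:am-gm}
\tr(e) \ge \dim(e(Z)) \ge g_0.
\end{equation}
If~$g \ne 2$ this means that~$\tr(e) \ge g/\sigma(Z)$.
Whenever the latter inequality holds for all~$\cA$ and~$\cQ$, we can take~$H = \theta$, because~\eqref{eq:trace} gives
\begin{equation*}
\deg_\theta(D) = \tfrac1g\tr(e)\deg_\theta(\theta) \ge \tfrac1{\sigma(Z)}\deg_\theta(\theta) > q\delta\deg_\theta(\theta).
\end{equation*}

It remains to treat the case where~$g = 2$ and~$\tr(e) < 2$ for some~$\cA$ and~$\cQ$.
By~\eqref{eq:am-gm} the image~$E_1$ of~$e$ is an elliptic curve.
The nonzero eigenvalue of~$e$ is a real endomorphism of~$E_1$, hence an integer, hence equal to~$1$.
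Thus, $e$ is a self-adjoint idempotent and~$Z = E_1 \times E_2$, where~$E_2 = \Ker(e)$ is $\theta$-orthogonal to~$E_1$.
The line bundle~$\widehat{\cA}$ is then an external product,
so~$\cA \cong \cA_1 \boxtimes \cA_2$, where~$\cA_i$ is a stable bundle on~$E_i$ of degree~$1$ and some rank~$r_i$.
Since~$D \cdot E_2 = 0$, on the generic fiber of~$Z \to E_1$ the sheaf~$\cK$ is a subbundle of the same slope
in a direct sum of copies of~$\cA_2$.
As~$\cK$ is saturated, it follows that~$\cQ \cong \cQ_1 \boxtimes \cA_2$ for a quotient bundle~$\cQ_1$ of~$\cA_1$.
The equality~$D \cdot E_1 = \theta \cdot E_1 = 1/r_1$ now reads
\begin{equation*}
r_2\big(r_1\deg(\cQ_1) - \rk(\cQ_1)\big) = 1,
\end{equation*}
hence~$r_2 = 1$ and~$r_1 = r$.
Consequently, every simple semihomogeneous bundle of slope~$\theta$ restricts to a stable bundle of rank~$r$ and degree~$1$ on each translate of~$E_1$.
So, for \emph{all}~$\cA$ and~$\cQ$ we have~$\rc_1(\cQ) \cdot E_1 \ge 1$, and therefore
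\begin{equation*}
D \cdot E_1 \ge 1 - q/r \ge 1/r = \theta \cdot E_1.
\end{equation*}
Set~$H \coloneqq E_1 + \eta\theta$ with~$\eta > 0$ rational.
Since~$D$ is nef and~$(r - 1)\delta < 1$, for small~$\eta$ we obtain~$D \cdot H \ge \theta \cdot E_1 > (r - 1)\delta\,(\theta \cdot H)$, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Multiplication maps}

In this section we prove Theorem~\ref{thm:mult}, keeping its notation.
We abbreviate
\begin{equation*}
\cE \coloneqq \Sym^a\cA \otimes \cB,
\qquad
\cF \coloneqq \Sym^{a+1}\cA \otimes \cB,
\qquad
\tau \coloneqq 1 + 1/\eps.
\end{equation*}
The left side of~\eqref{eq:mult-bound} is positive, hence~$m > \tau$.
Moreover, \eqref{eq:mult-bound} allows us to fix~$\delta > 0$ such that
\begin{equation}
\label{eq:delta}
\sigma(Z)(r(\theta) - 1)\delta < 1
\qquad\text{and}\qquad
(a + 1)\delta > \frac{m + \eps + 1}{m\eps - \eps - 1} = \frac{m\tau}{m - \tau} - 1.
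\end{equation}

Filtrations of~$\cA$, $\cB$, and~$\cG$ with simple semihomogeneous factors
induce filtrations of~$\cE$, $\cA \otimes \cG$, and~$\cF \otimes \cG$ compatible with multiplication.
The factors of the induced filtrations are semihomogeneous of ample slope, so they have no higher cohomology.
Hence the associated graded of~\eqref{eq:mult} is the map~\eqref{eq:mult} for the associated graded bundles,
and it is enough to prove the surjectivity of the latter.
Thus, from now on \emph{we assume that~$\cA$, $\cB$, and~$\cG$ are direct sums of simple semihomogeneous bundles}.

\subsection{Passing to the product}

By the inversion formula~\cite[Theorem~2.2]{Muk81} the bundle~$\cG' \coloneqq [-1]^*\widehat{\cG}$
satisfies~$\rR\pr_{1*}(\cP \otimes \pr_2^*\cG') \cong \cG[-g]$.
Consider the evaluation morphism on~$Z \times \hZ$ and its cokernel:
\begin{equation*}
\pr_2^*\widehat{\cA} \otimes \cP^{-1} \xrightarrow{\ \ev\ } \pr_1^*\cA \xrightarrow{\quad} \cC \xrightarrow{\quad} 0.
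\end{equation*}
By base change, $\cC\vert_{Z \times \{0\}} \cong \bQ(\cA)$.
Composing~$\ev$ with the multiplication~$\cE \otimes \cA \to \cF$ we get a morphism
\begin{equation*}
\Psi \colon \cE \boxtimes (\widehat{\cA} \otimes \cG') \to (\cF \boxtimes \cG') \otimes \cP
\end{equation*}
such that
\begin{equation}
\label{eq:coker}
\Coker(\Psi) \cong \Sym^{a+1}\cC \otimes (\cB \boxtimes \cG') \otimes \cP.
\end{equation}

\begin{lemma}
\label{lem:hg}
The map~$\rH^g(Z \times \hZ, \Psi)$ is isomorphic to the map~\eqref{eq:mult}.
\end{lemma}

\begin{proof}
For any vector bundle~$\cH$ on~$Z$ the projection formula gives an isomorphism
\begin{equation}
\label{eq:functorial}
\rH^g\big(Z \times \hZ, (\cH \boxtimes \cG') \otimes \cP\big) \cong \rH^0(Z, \cH \otimes \cG),
\end{equation}
functorial in~$\cH$.
For~$\cH = \cF$ it identifies the targets of the two maps.
For~$\cH = \cA$ we can also compute the left side by pushing forward to~$\hZ$;
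this shows that~$\pr_2^*$ followed by~$\ev$ is an isomorphism from~$\rH^g(\hZ, \widehat{\cA} \otimes \cG')$ to~$\rH^0(Z, \cA \otimes \cG)$.
Since~$\cE$ has no higher cohomology, the K\"unneth formula now identifies the sources.
Finally, a section of~$\cE$ defines a morphism~$\cA \to \cF$,
and the functoriality of~\eqref{eq:functorial} with respect to these morphisms shows that the two maps agree.
\end{proof}

\subsection{Separation of variables}

Let~$\langle -,- \rangle$ and~$\|-\|^2$ be the Hermitian form and the squared norm defined by~$\theta$.
We parameterize the tangent space of~$Z \times \hZ$ by~$(z, \varphi_\theta(w))$, where~$z$ and~$w$ are tangent vectors of~$Z$.
Set~$\Lambda \coloneqq \varphi_\theta^{-1}\varphi_{\lambda(\cE)}$; by assumption, all its eigenvalues are at least~$m$.
The slopes of our bundles, pulled back to~$Z \times \hZ$, are the following forms:
\begin{equation*}
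\begin{array}{c|c|c|c|c}
\cA & \cE & \cP & \widehat{\cA} & \cG' \\
\hline
\rule{0pt}{2.6ex}
\|z\|^2 & \langle \Lambda z, z \rangle & 2\,\mathrm{Re}\langle z, w \rangle & -\|w\|^2 & -\|w\|^2/\eps
\end{array}
\end{equation*}
Thus, the source of~$\Psi$ has slope~$\langle \Lambda z, z \rangle - \tau\|w\|^2$,
and for both~$\Psi$ and~$\ev$ the slope of the target exceeds the slope of the source by~$\|z + w\|^2$.
The operator~$\Lambda - \tau$ is positive definite, so we can introduce new coordinates
\begin{equation*}
u \coloneqq z + w,
\qquad
x \coloneqq z + \tau(\Lambda - \tau)^{-1}u.
\end{equation*}
Completing the square, we find
\begin{equation}
\label{eq:square}
\langle \Lambda z, z \rangle - \tau\|w\|^2 =
\big\langle (\Lambda - \tau)x, x \big\rangle - \big\langle \tau\Lambda(\Lambda - \tau)^{-1}u, u \big\rangle.
\end{equation}
The change of coordinates is invertible and has coefficients in~$\End(Z)_\QQ$.
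Hence for sufficiently divisible~$N$ the formula
\begin{equation*}
\psi \colon Z \times Z \to Z \times \hZ,
\qquad
(x, u) \mapsto N \cdot (z, \varphi_\theta(w))
\end{equation*}
defines an isogeny.
By Proposition~\ref{prop:mukai}\ref{it:simple} we may also assume that the pullbacks of~$\cA$, $\cB$, $\widehat{\cA}$, and~$\cG'$
to~$Z \times Z$ are direct sums of line bundles.
The slopes of these pullbacks are given by the above forms multiplied by~$N^2$.

We will apply the following elementary observation to~$\psi^*\Psi$ and to~$\psi^*\!\ev$.

\begin{lemma}
\label{lem:split}
Let~$\cL$ be a line bundle on~$Z$ and let~$\phi$ be a morphism between direct sums of line bundles on~$Z \times Z$,
all of whose classes lie in~$\pr_1^*\rc_1(\cL) + \pr_2^*\NS(Z)$.
Then
\begin{equation*}
\phi \cong \bigoplus_\alpha \id_{\cL \otimes \alpha} \boxtimes\, \phi_\alpha,
\end{equation*}
where~$\alpha$ runs over a finite subset of~$\Pic^0(Z)$ and the~$\phi_\alpha$ are morphisms of vector bundles on~$Z$.
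\end{lemma}

\begin{proof}
Each of the line bundles is an external product with first factor~$\cL \otimes \alpha$ for some~$\alpha$.
Group the summands according to~$\alpha$,
and note that~$\Hom(\cL \otimes \alpha, \cL \otimes \alpha')$ is~$\CC$ for~$\alpha = \alpha'$ and zero otherwise.
\end{proof}

Let~$H$ be the ample class provided by Proposition~\ref{prop:slope} for our~$\theta$ and~$\delta$.
Let~$\Theta$ be one of the line bundle summands of~$\psi^*\pr_1^*\cA$ and set
\begin{equation*}
\cC_0 \coloneqq (\psi^*\cC \otimes \Theta^{-1})\vert_{\{0\} \times Z}.
\end{equation*}

\begin{lemma}
\label{lem:c0}
We have~$\mumin_H(\cC_0) \ge N^2\delta\deg_H(\theta)$.
\end{lemma}

\begin{proof}
The source and target of~$\psi^*\!\ev \otimes\, \Theta^{-1}$ have slopes~$-N^2\|u\|^2$ and~$0$.
Lemma~\ref{lem:split} with~$\cL = \cO_Z$ therefore gives coherent sheaves~$\cC_\alpha$ on~$Z$ with
\begin{equation}
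\label{eq:c-alpha}
\psi^*\cC \otimes \Theta^{-1} \cong \bigoplus_\alpha \alpha \boxtimes \cC_\alpha,
\qquad\text{hence}\qquad
\cC_0 \cong \bigoplus_\alpha \cC_\alpha.
\end{equation}
For sufficiently divisible~$N'$ consider the homomorphism
\begin{equation*}
\iota \colon Z \to Z \times Z,
\qquad
v \mapsto N' \cdot \big(v + \tau(\Lambda - \tau)^{-1}v,\ v\big).
\end{equation*}
It satisfies~$\psi(\iota(v)) = (NN'v, 0)$.
Pulling back the first isomorphism in~\eqref{eq:c-alpha}, we obtain
\begin{equation*}
[NN']^*\bQ(\cA) \otimes \iota^*\Theta^{-1} \cong \bigoplus_\alpha \iota^*\pr_1^*\alpha \otimes [N']^*\cC_\alpha.
\end{equation*}
The line bundle~$\iota^*\Theta$ has class~$(NN')^2\theta$ and the line bundles~$\iota^*\pr_1^*\alpha$ are numerically trivial.
So, \eqref{eq:mumin} gives~$\mumin_H(\cC_0) = N^2(\mumin_H(\bQ(\cA)) - \deg_H(\theta))$,
and we conclude by applying Proposition~\ref{prop:slope} to the simple summands of~$\cA$.
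\end{proof}

\subsection{Proof of the theorem}

We now put the pieces together.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:mult}}]
By Lemma~\ref{lem:hg} we need to show that~$\rH^g(\Psi)$ is surjective.
This map is a direct summand of~$\rH^g(\psi^*\Psi)$.
By~\eqref{eq:square}, Lemma~\ref{lem:split} applies to~$\psi^*\Psi$
with a line bundle~$\cL$ of class~$N^2\langle (\Lambda - \tau)x, x \rangle$, so that
\begin{equation*}
\psi^*\Psi \cong \bigoplus_\alpha \id_{\cL \otimes \alpha} \boxtimes\, \Psi_\alpha.
\end{equation*}
Since~$\cL$ is ample, the K\"unneth formula gives
\begin{equation*}
\rH^g(Z \times Z, \psi^*\Psi) \cong \bigoplus_\alpha \id_{\rH^0(Z, \cL \otimes \alpha)} \otimes\, \rH^g(Z, \Psi_\alpha).
\end{equation*}
The functor~$\rH^g(Z, -)$ is right exact, so it suffices to prove that~$\rH^g(Z, \cQ_0) = 0$, where
\begin{equation*}
\cQ_0 \coloneqq \bigoplus_\alpha \Coker(\Psi_\alpha) \cong \big(\psi^*\Coker(\Psi)\big)\big\vert_{\{0\} \times Z}.
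\end{equation*}
By~\eqref{eq:coker} the sheaf~$\cQ_0$ is the tensor product of~$\Sym^{a+1}\cC_0$ and a direct sum of line bundles,
whose common class is the slope of the target of~$\psi^*\Psi$ restricted to~$\{0\} \times Z$.
By~\eqref{eq:square} this class is
\begin{equation*}
N^2\Big(\|u\|^2 - \big\langle \tau\Lambda(\Lambda - \tau)^{-1}u, u \big\rangle\Big) \ge
N^2\Big(1 - \frac{m\tau}{m - \tau}\Big)\|u\|^2,
\end{equation*}
where the inequality holds because the function~$t \mapsto t/(t - \tau)$ decreases for~$t > \tau$.
Using~\eqref{eq:mumin}, Lemma~\ref{lem:c0}, and~\eqref{eq:delta}, we obtain
\begin{equation*}
\mumin_H(\cQ_0) \ge N^2\Big((a + 1)\delta + 1 - \frac{m\tau}{m - \tau}\Big)\deg_H(\theta) > 0.
\end{equation*}
Therefore, $\Hom(\cQ_0, \cO_Z) = 0$, and~$\rH^g(Z, \cQ_0) = 0$ by Serre duality.
\end{proof}

\begin{remark}
Assume~$g = 1$, $\deg(\cA) = 1$, and~$\lambda(\cE) = m\theta$.
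By Riemann--Roch, \eqref{eq:mult-bound} then says precisely that the source of~\eqref{eq:mult} has larger dimension than its target.
So, apart from the case of equality, the bound of Theorem~\ref{thm:mult} is optimal.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Homogeneous flag bundles}

The goal of this section is to express line bundles on a flag bundle in terms of semihomogeneous bundles on its base.

\begin{definition}
\label{def:hfb}
A {\sf homogeneous flag bundle} is a smooth projective morphism~$f \colon X \to Z$ to an abelian variety
whose fibers are flag varieties~$G/P$,
such that all translations of~$Z$ are induced by a connected algebraic group~$\Gamma$ acting on~$X$.
\end{definition}

Any bundle of partial flags in a semihomogeneous bundle~$\cV$ is of this type.
Indeed, each translation lifts to~$X$ by the definition of semihomogeneity,
and since the group scheme of all lifts has countably many components, already its identity component surjects onto~$Z$.

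We will use the following consequences of the Borel--Weil--Bott theorem.
An effective divisor on a flag variety is nef;
a nef line bundle is globally generated and has no higher cohomology;
and the multiplication map for the sections of two nef line bundles is surjective.

\subsection{Direct images}

Fix a homogeneous flag bundle~$f \colon X \to Z$.

\begin{lemma}
\label{lem:slope-hom}
There is a homomorphism~$\lambda \colon \Pic(X) \to \NS(Z)_\QQ$ such that
\begin{aenumerate}
\item
if~$D$ is nef on the fibers of~$f$ then~$f_*\cO_X(D)$ is a semihomogeneous bundle of slope~$\lambda(D)$, and otherwise~$f_*\cO_X(D) = 0$;
\item
$\lambda(K_X) = 0$ and~$\lambda(f^*D_Z) = [D_Z]$ for any divisor~$D_Z$ on~$Z$;
\item
if~$D$ is ample or nef then so is~$\lambda(D)$.
\end{aenumerate}
\end{lemma}

\begin{proof}
Let~$\gamma \in \Gamma$ lift the translation~$t_z$.
Since~$\Gamma$ is connected and~$\Pic^0(X) = f^*\Pic^0(Z)$, we have
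\begin{equation*}
\gamma^*\cO_X(D) \cong \cO_X(D) \otimes f^*\alpha_\gamma(D)
\end{equation*}
for a homomorphism~$\alpha_\gamma \colon \Pic(X) \to \Pic^0(Z)$.
If~$D$ is nef on the fibers, $f_*\cO_X(D)$ is a nonzero vector bundle
with~$t_z^*f_*\cO_X(D) \cong f_*\cO_X(D) \otimes \alpha_\gamma(D)$, so it is semihomogeneous.
Denote its slope by~$\lambda(D)$.
Taking determinants, we see that~$\varphi_{\lambda(D)}(z) = \alpha_\gamma(D)$ modulo torsion.
Hence~$\lambda$ is additive and extends to~$\Pic(X)$, and this formula remains valid.
As~$\alpha_\gamma(K_X)$ is trivial for all~$\gamma$, we get~$\lambda(K_X) = 0$.
The remaining assertions in the first two parts are clear.

If~$D$ is ample and~$D_Z$ is ample on~$Z$, the bundle~$f_*\cO_X(jD - f^*D_Z)$ is globally generated for~$j \gg 0$,
so~$j\lambda(D) - D_Z$ is nef and~$\lambda(D)$ is ample.
The nef case follows by passing to the limit.
\end{proof}

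In particular, the invariant~$r(A)$ of the Introduction is~$r(\lambda(A))$.

\subsection{Linear resolutions}

Fix an ample divisor~$A$ on~$X$ and set~$\theta \coloneqq \lambda(A)$.
Let~$\cH^{(0)} = \cH$ be a vector bundle on~$X$.
As long as the restrictions of~$\cH^{(j)}$ to the fibers of~$f$ are globally generated and have no higher cohomology,
we define vector bundles~$\bT_j(\cH)$ on~$Z$ and~$\cH^{(j+1)}$ on~$X$ by
\begin{equation}
\label{eq:iterate}
\bT_j(\cH) \coloneqq f_*\cH^{(j)},
\qquad
0 \to \cH^{(j+1)}(-A) \to f^*\bT_j(\cH) \to \cH^{(j)} \to 0.
\end{equation}

\begin{definition}
We call~$\cH$ {\sf linear} if this procedure can be continued indefinitely.
\end{definition}

If~$\cH$ is linear, the sequences~\eqref{eq:iterate} splice into a resolution
\begin{equation}
\label{eq:resolution}
\dots \to f^*\bT_2(\cH)(-2A) \to f^*\bT_1(\cH)(-A) \to f^*\bT_0(\cH) \to \cH \to 0.
\end{equation}
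Clearly, the construction commutes with tensoring by vector bundles pulled back from~$Z$.

\begin{lemma}
\label{lem:extension}
Let~$0 \to \cH_1 \to \cH \to \cH_2 \to 0$ be an exact sequence.
If~$\cH_1$ and~$\cH_2$ are linear then so is~$\cH$, and the sequences~$0 \to \bT_j(\cH_1) \to \bT_j(\cH) \to \bT_j(\cH_2) \to 0$ are exact.
\end{lemma}

\begin{proof}
Since~$\cH_1$ has no higher cohomology on the fibers, the sequence for~$j = 0$ is exact,
and on the fibers~$\cH$ is globally generated without higher cohomology.
The snake lemma gives an exact sequence~$0 \to \cH_1^{(1)} \to \cH^{(1)} \to \cH_2^{(1)} \to 0$, and we continue by induction.
\end{proof}

\begin{proposition}
\label{prop:linear}
If~$D$ is nef on the fibers of~$f$ then~$\cO_X(D)$ is linear
and~$\bT_j(\cO_X(D))$ is semihomogeneous of slope~$\lambda(D) + j\theta$.
\end{proposition}

\begin{proof}
Set~$\cH \coloneqq \cO_X(D)$ and let~$F$ be a fiber of~$f$.
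By a theorem of Inamdar and Mehta (\cite{IM}, see also~\cite[Theorem~3.5.3]{BK}) the algebra
\begin{equation*}
S \coloneqq \bigoplus_{l, l' \ge 0} \rH^0(F, \cO_F(lA + l'D)),
\end{equation*}
graded by~$l + l'$, is Koszul.
Let~$R$ and~$W$ be its parts with~$l' = 0$ and~$l' = 1$, graded by~$l$.
The part of the reduced bar complex of~$S$ with~$l' = 1$ computes~$\CC \otimes^{\mathrm{L}}_R W \otimes^{\mathrm{L}}_R \CC$, shifted by one.
Since~$R$ is commutative, it follows that
\begin{equation*}
\Tor^S_{j+1}(\CC, \CC)_{l' = 1} \cong \bigoplus_i \Tor^R_i(W, \CC) \otimes \Tor^R_{j-i}(\CC, \CC).
\end{equation*}
Hence~$\Tor^R_j(W, \CC)$ is concentrated in degree~$j$, i.e., the $j$-th syzygy module~$W_j$ of~$W$ over~$R$ is generated in degree~$j$.

We claim that~$\cH^{(j)}$ is defined, that~$\cH^{(j)}(lA)\vert_F$ has no higher cohomology for~$l \ge 0$,
and that~$\bigoplus_{l \ge 0} \rH^0(F, \cH^{(j)}(lA)\vert_F)$ is the module~$W_j$ with the grading shifted by~$j$.
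This holds for~$j = 0$.
If it holds for~$j$ then, since~$W_j$ is generated in its lowest degree, $\cH^{(j)}\vert_F$ is globally generated,
so~$\cH^{(j+1)}$ is defined, and the sequences
\begin{equation}
\label{eq:twisted}
0 \to \cH^{(j+1)}(lA) \to f^*\bT_j(\cH)((l + 1)A) \to \cH^{(j)}((l + 1)A) \to 0,
\qquad l \ge 0,
\end{equation}
restricted to~$F$ are exact on global sections.
This gives the claim for~$j + 1$, so~$\cH$ is linear.

Finally, pushing forward~\eqref{eq:twisted} and using Lemma~\ref{lem:slope-hom} and Proposition~\ref{prop:mukai}\ref{it:abelian},
we see by induction on~$j$ that~$f_*(\cH^{(j)}(lA))$ is semihomogeneous of slope~$\lambda(D) + (j + l)\theta$ for all~$l \ge 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Syzygies of adjoint divisors}

In this section we prove Theorems~\ref{thm:general} and~\ref{thm:main}.
We work under the assumptions of Theorem~\ref{thm:general} and write
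\begin{equation*}
L \coloneqq K_X + mA + B,
\quad
V \coloneqq \rH^0(X, \cO_X(L)),
\quad
\theta \coloneqq \lambda(A),
\quad
r \coloneqq r(\theta),
\quad
k \coloneqq p + 1.
\end{equation*}
Thus, \eqref{eq:bound} takes the form
\begin{equation}
\label{eq:bound-k}
m - k - 1 \ge n
\qquad\text{and}\qquad
m - k - 1 \ge \sigma(Z)(r - 1).
\end{equation}
By the cone theorem~$L$ is ample, and by Lemma~\ref{lem:slope-hom} the class~$\lambda(L) - m\theta$ is nef.

\subsection{The kernel bundle}

We begin with global generation.

\begin{lemma}
\label{lem:gg}
The bundle~$f_*\cO_X(L)$ is globally generated, hence so is~$\cO_X(L)$.
\end{lemma}

\begin{proof}
The determinant~$\cL$ of a simple semihomogeneous bundle of slope~$\theta$ is an ample line bundle of class~$r\theta$.
By~\eqref{eq:bound-k} we have~$m > r$, so~$f_*\cO_X(L) \otimes \cL^{-1} \otimes \alpha$ has ample slope,
and therefore no higher cohomology, for all~$\alpha \in \Pic^0(Z)$.
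A vector bundle with this property is globally generated by~\cite[Theorem~2.1]{Pareschi}.
\end{proof}

So, we can define a vector bundle~$\cM$ on~$X$ by the exact sequence
\begin{equation}
\label{eq:kernel}
0 \to \cM \to V \otimes \cO_X \to \cO_X(L) \to 0.
\end{equation}
The next proposition is where Theorem~\ref{thm:mult} is used.

\begin{proposition}
\label{prop:kernel}
The bundle~$\cM(A)$ is linear.
Moreover, there is a rational number~$\eps > 0$ with~$k(1 + \eps) < m$ such that the bundles~$\bT_j \coloneqq \bT_j(\cM(A))$ satisfy
\begin{equation*}
\amp(\bT_j, (\eps - j)\theta) \le j
\qquad\text{for all~$j \ge 0$.}
\end{equation*}
\end{proposition}

\begin{proof}
Let~$\cM_Z$ be the kernel of the surjection~$V \otimes \cO_Z \to f_*\cO_X(L)$.
We have an exact sequence
\begin{equation*}
0 \to f^*\cM_Z(A) \to \cM(A) \to \cO_X(L)^{(1)} \to 0,
\end{equation*}
whose outer terms are linear by Proposition~\ref{prop:linear}.
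Hence~$\cM(A)$ is linear by Lemma~\ref{lem:extension}.
Applying the same lemma to the twist of~\eqref{eq:kernel} by~$A$, we obtain exact sequences
\begin{equation}
\label{eq:tj}
0 \to \bT_j \to V \otimes \bT_j(\cO_X(A)) \to \bT_j(\cO_X(L + A)) \to 0.
\end{equation}
For any~$\eps > 0$ the tensor products of the last two terms with a semihomogeneous bundle of slope~$(\eps - j)\theta$
are semihomogeneous of ample slopes~$(1 + \eps)\theta$ and~$\lambda(L) + (1 + \eps)\theta$.
Therefore, $\amp(\bT_j, (\eps - j)\theta) \le 1$, which settles the case~$j \ge 1$.
For~$j = 0$ the sequence~\eqref{eq:tj} shows that we need the surjectivity of
\begin{equation}
\label{eq:needed}
V \otimes \rH^0(Z, f_*\cO_X(A) \otimes \cG) \to \rH^0(Z, f_*\cO_X(L + A) \otimes \cG)
\end{equation}
for all semihomogeneous~$\cG$ of slope~$\eps\theta$.

Let~$d \coloneqq n - g$ be the dimension of the fibers and set~$a \coloneqq m - d - 1$.
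By the cone theorem the divisor~$L - aA = K_X + (d + 1)A + B$ is nef on the fibers.
Set
\begin{equation*}
\cA \coloneqq f_*\cO_X(A),
\qquad
\cB \coloneqq f_*\cO_X(L - aA).
\end{equation*}
The bundle~$\Sym^a\cA \otimes \cB$ has slope~$\lambda(L)$ and maps to~$f_*\cO_X(L)$.
Similarly, we have a morphism~$\Sym^{a+1}\cA \otimes \cB \to f_*\cO_X(L + A)$.
It is surjective and its kernel is semihomogeneous of ample slope by Proposition~\ref{prop:mukai}\ref{it:abelian},
so its tensor product with~$\cG$ is surjective on global sections.
Consequently, \eqref{eq:needed} is surjective whenever~\eqref{eq:mult} is,
and by Theorem~\ref{thm:mult} it remains to arrange the inequality~\eqref{eq:mult-bound}.

For~$\eps = (m - k)/k$ we have~$m\eps - \eps - 1 = \frac{m}{k}(m - k - 1)$ and~$m + \eps + 1 = \frac{m}{k}(k + 1)$,
so~\eqref{eq:mult-bound} becomes
\begin{equation*}
(m - d)(m - k - 1) > \sigma(Z)(r - 1)(k + 1).
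\end{equation*}
This follows from~\eqref{eq:bound-k}, because~$m - d \ge g + k + 1 > k + 1$.
The inequality is strict, so it persists for a slightly smaller~$\eps$, and then~$k(1 + \eps) < m$.
\end{proof}

\begin{corollary}
\label{cor:vanishing}
If~$1 \le i \le k$ and~$B'$ is a nef divisor on~$X$ then
\begin{equation*}
\rH^1(X, \cM^{\otimes i}(L + B')) = 0.
\end{equation*}
\end{corollary}

\begin{proof}
The $i$-th tensor power of the resolution~\eqref{eq:resolution} of~$\cM(A)$, twisted by~$L + B' - iA$,
is a left resolution of~$\cM^{\otimes i}(L + B')$ whose $j$-th term is
\begin{equation*}
\bigoplus_{j_1 + \dots + j_i = j} f^*(\bT_{j_1} \otimes \dots \otimes \bT_{j_i})(D_j),
\qquad
D_j \coloneqq K_X + (m - i - j)A + B + B'.
\end{equation*}
Since~$\dim(X) = n$, it is enough to check that~$\rH^{j+1}$ of this term vanishes for~$0 \le j \le n - 1$.
In this range~$m - i - j > 0$ by~\eqref{eq:bound-k}, so~$\cO_X(D_j)$ has no higher direct images by Kodaira vanishing on the fibers.
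Thus, we must show that
\begin{equation}
\label{eq:final}
\rH^{j+1}(Z, \bT_{j_1} \otimes \dots \otimes \bT_{j_i} \otimes f_*\cO_X(D_j)) = 0.
\end{equation}
Proposition~\ref{prop:kernel} and Lemma~\ref{lem:amp} give~$\amp(\bT_{j_1} \otimes \dots \otimes \bT_{j_i}, (i\eps - j)\theta) \le j$.
On the other hand, the class
\begin{equation*}
\lambda(D_j) - (i\eps - j)\theta = (m - i(1 + \eps))\theta + \lambda(B + B')
\end{equation*}
is ample, because~$i(1 + \eps) \le k(1 + \eps) < m$.
Applying Lemma~\ref{lem:amp} once more, with~$\cH_2 = \cO_Z$, we get~$\amp(\bT_{j_1} \otimes \dots \otimes \bT_{j_i}, \lambda(D_j)) \le j$.
Since~$f_*\cO_X(D_j)$ is semihomogeneous of slope~$\lambda(D_j)$, possibly zero, \eqref{eq:final} follows.
\end{proof}

\subsection{Property \texorpdfstring{$\rN_p$}{Np}}

The theorems of the Introduction now follow quickly.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:general}}]
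An ample and base point free divisor~$L$ has property~$\rN_p$ provided that
\begin{equation*}
\rH^1(X, \wedge^i\cM(lL)) = 0
\qquad\text{for~$1 \le i \le p + 1$ and~$l \ge 1$},
\end{equation*}
see~\cite[\S1]{EL}.
The bundle~$\wedge^i\cM$ is a direct summand of~$\cM^{\otimes i}$,
so this holds by Corollary~\ref{cor:vanishing} with~$B' = (l - 1)L$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The group~$\Pic(X)$ is generated by~$f^*\Pic(Z)$ and the determinants of the universal quotient bundles,
and the direct images of these determinants are exterior powers of~$\cV$.
Hence~$\lambda(A) \in \NS(Z) + \ZZ \cdot \lambda(\cV)$, and~\eqref{eq:r-isogeny} implies
\begin{equation*}
r(A) \le r(\lambda(\cV)) \le \rk(\cV).
\end{equation*}
The fibers of~$f$ have dimension at least~$\rk(\cV) - 1$, so~$n \ge g + \rk(\cV) - 1$.
If~$Z$ is simple or~$g = 2$ then~$\sigma(Z) = 1$ and~$r(A) - 1 < n$.
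If~$\rk(\cV) = 2$ then~$\sigma(Z)(r(A) - 1) \le g < n$.
In each case~\eqref{eq:bound} reduces to~\eqref{eq:mukai}, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{corollary}
\label{cor:constant}
For every homogeneous flag bundle~$X$ there is a constant~$c(X)$
such that~$K_X + mA + B$ has property~$\rN_p$ for all ample~$A$, all nef~$B$, and all~$m \ge p + c(X)$.
\end{corollary}

\begin{proof}
The homomorphism~$\lambda$ vanishes on~$\Pic^0(X)$, so its image is finitely generated.
Hence there is~$N$ such that~$N^2\lambda(A)$ is integral for all~$A$, and~$r(A) \le N^{2g}$ by~\eqref{eq:r-isogeny}.
\end{proof}

\begin{remark}
\label{rem:sharp}
Let~$X = \Sym^n E$ for an elliptic curve~$E$ and~$n \ge 2$;
this is the projectivization of a stable bundle of rank~$n$ and degree~$1$.
Let~$A$ be the tautological divisor and let~$L = K_X + (n + p + 1)A$.
Fixing~$n - 1$ of the points we obtain an elliptic curve~$C \subset X$ with~$A \cdot C = 1$ and~$K_X \cdot C = 1 - n$, so that~$L \cdot C = p + 2$.
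If~$L$ is very ample, a general hyperplane section of~$C$ consists of~$p + 2$ points in a~$\PP^p$.
On the other hand, $L - (p + 1)A$ is nef, so every subvariety of~$X$ of positive dimension has degree greater than~$p$.
By~\cite[Theorem~1.1]{EGHP} it follows that~$L$ does not have property~$\rN_p$.
Thus, the bound in Theorem~\ref{thm:main} is attained.
The products of~$X$ with abelian varieties show that the coefficient of~$p$ in~\eqref{eq:bound} is optimal for every~$g$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
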